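\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem*{unnumberedremark}{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\df}{def}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\VV}{\mathbb V}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\vol}{\mathsf v}
\allowdisplaybreaks

\begin{document}
\title[The Hodge diamond of $\overline M_{g,n}$ in fixed genus]
{Asymptotics of the Hodge Diamond\\ of Moduli Spaces of Curves in Fixed Genus}
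\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H10; Secondary 14C30, 05A16}
\keywords{Moduli spaces of curves, Hassett spaces, Hodge numbers, Hodge bundle, stabilization graphs, saddle-point method}

\begin{abstract}
Fix $g\ge3$. As $n\to\infty$, we give an asymptotic equivalent for every Hodge number $h^{p,q}(\overline M_{g,n})$ with $p/n$ and $q/n$ bounded away from $0$ and $1$. The curves that account for $h^{p,q}$ change as $|p-q|$ grows. On the diagonal they are the rational trivalent curves. These are succeeded by curves with more and more elliptic tails, and finally by smooth curves of genus $g$. The last transition occurs at $|p-q|\asymp n^{(g-1)/(4g-5)}$ or at $|p-q|\asymp n^{1/4}$, according to the parity of $p-q-g$. Beyond it, and hence for almost all entries of the Hodge diamond, the exponential rate depends on the genus and the leading constant involves the degree of the Jacobian locus. For $g\ge4$ we also treat the all-light Hassett spaces, where smooth curves never dominate in this range. Finally, we count holomorphic forms asymptotically.
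\end{abstract}
\maketitle

\section{Introduction}

\medskip\noindent\textbf{1.1. The problem.}
When the genus is fixed and the number of markings grows, the cohomology of $\overline M_{g,n}$ concentrates on the Hodge diagonal. G.\,Cotti \cite{Cotti} derives this from a universality theorem: for fixed $u,v$ with $uv>0$, the leading growth of the Hodge--Deligne polynomial depends only on $uv$ and is governed by rational trivalent graphs. J.\,Choi and Y.-H.\,Kiem \cite{CK} find the exact order of the off-diagonal proportion and the limit law of $p-q$ on it.

These results describe bounded values of $p-q$, where most of the dimension lies. The Hodge diamond, however, has about $n^2$ entries, and almost all of them are far from the diagonal. This leaves the following question.
\begin{center}\itshape
How large is each Hodge number, and which curves account for it?
\end{center}
We answer it throughout the interior of the diamond.

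Fix $g\ge3$ and $\varepsilon>0$. Let $X_n=\overline M_{g,n}$, and let $Y_n=\overline M_{g,(0^+)^n}$ be the all-light Hassett space. By Hodge symmetry we may take $p\ge q$. We call $\ell=p-q$ the \emph{level}. The \emph{interior range} is
\begin{equation}\label{eq:range}
\varepsilon n\le q\le p\le(1-\varepsilon)n .
\end{equation}
All equivalents are for $n\to\infty$ and are uniform in the stated range.

\medskip\noindent\textbf{1.2. Far from the diagonal.}
Put $\mathcal M=\mathcal M_h$ for $h\ge2$ and $\mathcal M=\mathcal M_{1,1}$ for $h=1$. Let $\delta_h=\dim\mathcal M$, let $\EE$ be the Hodge bundle, and set
\[
\vol_h=\frac1{\delta_h!}\int_{\Mbar}c_1(\EE)^{\delta_h}.
\]
Up to the factorial, this is the degree of the Jacobian locus for the Hodge polarization. It is positive, and $\vol_1=1/24$. The heavy/light coordinate of \cite{KSY,Cotti} is
\begin{equation}\label{eq:Phi}
\Phi(z,\lambda)=z-\sum_{k\ge3}(\lambda+\dots+\lambda^{k-2})\frac{z^k}{k!}.
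\end{equation}
On the set $\{z>0,\ \lambda>0,\ \Phi>0\}$, the function $z^{\ell}\lambda^{-q}\Phi^{-n}$ has a unique minimum point $(r,s)$; see Section~\ref{sec:extraction}. Let $\Sigma$ be the determinant of the Hessian of $-\log\Phi$ at that point, in the coordinates $(\log z,\log\lambda)$.

\begin{maintheorem}[Hodge numbers far from the diagonal]\label{thm:A}
In the range \eqref{eq:range}, for $\ell\ge n^{1/3}$,
\[
h^{p,q}(X_n)\sim \vol_g\,\frac{n!}{\ell!}\,
\frac{(gr)^{\ell}\,e^{(1+s)r}}{\Phi(r,s)^n\,s^{q}}
\left(\frac{\ell^2}{g^2r}\right)^{3g-3}\frac{\ell}{2\pi n^2\sqrt\Sigma}.
\]
\end{maintheorem}

The main term is supplied by the space $H^0(\Mbar_g,K\otimes\EE^{\otimes a})$ with $a=\ell-3g+3$, that is, by canonical forms on $\overline M_{g,a}$. The remaining markings are distributed over the curve and over rational tails. No count of trivalent graphs enters, and through the factor $g^\ell$ the genus appears in the exponential rate.

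\medskip\noindent\textbf{1.3. The approach to the diagonal.}
For smaller levels, several stabilization graphs compete. A \emph{stabilization graph} is a stable graph of genus $g$ without legs. We write $V$ and $E$ for its numbers of vertices and edges, and $m$ for the sum of the genera of its vertices. A \emph{leaf} is a vertex of valence one. Call a graph \emph{principal} if it has one of the following types.
\begin{enumerate}
\item[(I)] It has $m$ elliptic leaves, where $0\le m\le g$, and all other vertices are rational and trivalent. Then $E=3g-3-m$.
\item[(II)] It is a tree with one leaf of genus $h$, where $2\le h\le g-1$, and $g-h$ elliptic leaves. All other vertices are rational and trivalent. Then $E=2(g-h)-1$.
\item[(III)] It is the graph $\bullet$ consisting of one vertex of genus $g$.
\end{enumerate}
With $\beta_k=\dim S_k(\mathrm{SL}_2(\mathbb Z))$, put
\begin{equation}\label{eq:S}
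\mathcal S=\sum_{k\ \mathrm{odd}}\beta_{k+1}\bigl(\xi^k+\lambda^k\xi^{-k}\bigr)
\sum_{i\ge0}\frac{k\,\lambda^iz^{k-1+2i}}{i!\,(i+k)!}.
\end{equation}
The \emph{amplitude} of a principal graph is
\[
\Omega_\Gamma(z,\lambda)=\frac{e^{(V(1+\lambda)-2E)z}}{|\Aut\Gamma|}\times
\begin{cases}
[\xi^\ell]\,\mathcal S^m&\text{(I)},\\[1mm]
\varpi\,\vol_h\vol_1^{g-h}\,\dfrac{(gz)^\ell}{\ell!}\,\dfrac{h\ell}{gz}
\Bigl(\dfrac{\ell^2}{g^2z}\Bigr)^{g+2h-3}&\text{(II)},\\[3mm]
\vol_g\,\dfrac{(gz)^\ell}{\ell!}\Bigl(\dfrac{\ell^2}{g^2z}\Bigr)^{3g-3}&\text{(III)}.
\end{cases}
\]
Here $\varpi=1$ if $h\ge3$, and $\varpi=1-(-1)^{\ell-g}$ if $h=2$. Amplitudes are nonnegative for $z,\lambda>0$. As in \cite{Cotti}, set
\[
\sigma_\lambda=\frac{\log\lambda}{\lambda-1}\quad(\sigma_1=1),\qquad
\rho_\lambda=\Phi(\sigma_\lambda,\lambda),\qquad
a_\lambda=\sqrt{\frac{2\rho_\lambda}{\lambda e^{\sigma_\lambda}}}.
\]

\begin{maintheorem}[Hodge numbers near the diagonal]\label{thm:B}
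In the range \eqref{eq:range}, let $0\le\ell\le n^{1/3}$. Define $s_0>0$ by $-\lambda\partial_\lambda\log\rho_\lambda=q/n$ at $\lambda=s_0$. Let $\sigma,\rho,a$ and $\nu=-(\lambda\partial_\lambda)^2\log\rho_\lambda$ be evaluated at $s_0$, and the amplitudes at $(\sigma,s_0)$. Then
\[
h^{p,q}(X_n)\sim\frac{n!\,\rho^{-n}s_0^{-q}}{n\sqrt{2\pi\nu n}}
\left(\frac{\ell a}{2\sigma\sqrt{\pi n}}\,\Omega_\bullet
+\sum_{\Gamma\ne\bullet}\frac{\Omega_\Gamma}{(E/2-1)!}
\Bigl(\frac{\sqrt n}{s_0a}\Bigr)^{E}\right),
\]
where the sum is over principal graphs.
\end{maintheorem}

Theorems~\ref{thm:A} and~\ref{thm:B} together cover the whole interior range. To describe the dominant terms, let $m(\ell)$ be the least $m$ with $[\xi^\ell]\mathcal S^m\ne0$. Since $\beta_{k+1}\ne0$ exactly for $k=11$ and for odd $k\ge15$,
\[
m(\ell)=\begin{cases}
0,&\ell=0,\\
1,&\ell=11\text{, or }\ell\ge15\text{ odd},\\
2,&\ell>0\text{ even},\\
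3,&\ell\in\{1,3,5,7,9,13\}.
\end{cases}
\]

\begin{corollary}[The successive regimes]\label{cor:phases}
In the range \eqref{eq:range}, the graphs that account for $h^{p,q}(X_n)$ are as follows.
\begin{enumerate}
\item For fixed $\ell$, they are the graphs of type \textup{(I)} with $m(\ell)$ leaves.
\item For $\ell\sim c\log n$ with $c>0$, they are among the principal graphs of nonzero amplitude that maximize $c\log m+E/2$.
\item Suppose $\ell/\log n\to\infty$ and $\ell\equiv g\pmod 2$, and put $\theta=\frac{g-1}{4g-5}$. Trees with $g$ elliptic leaves dominate if $\ell/n^\theta\to0$. The graph $\bullet$ dominates if $\ell/n^\theta\to\infty$.
\item Suppose $\ell/\log n\to\infty$ and $\ell\not\equiv g\pmod 2$. Type \textup{(II)} with $h=2$ dominates if $\ell/n^{1/4}\to0$. The graph $\bullet$ dominates if $\ell/n^{1/4}\to\infty$. For $\ell\asymp n^{1/4}$, all graphs of types \textup{(II)} and \textup{(III)} contribute to the same order.
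\end{enumerate}
\end{corollary}

\medskip\noindent\textbf{1.4. The all-light chamber and holomorphic forms.}
On the diagonal the two chambers are governed by the same graphs. Far from the diagonal this is no longer true.

\begin{maintheorem}[The all-light Hodge diamond]\label{thm:C}
Let $g\ge4$ and $n'=n-\ell$. Define $s_1>0$ by $-\lambda\partial_\lambda\log\sigma_\lambda=q/n'$ at $\lambda=s_1$. Let $\sigma$ and $\nu'=-(\lambda\partial_\lambda)^2\log\sigma_\lambda$ be evaluated at $s_1$, and the amplitudes at $(\sigma,s_1)$. In the whole range \eqref{eq:range},
\[
h^{p,q}(Y_n)\sim\frac{n!\,\sigma^{-n}s_1^{-q}}{n'\sqrt{2\pi\nu'n'}}
\sum_{\Gamma\ne\bullet}\frac{\Omega_\Gamma}{(E-1)!}\Bigl(\frac{n'}{s_1\sigma}\Bigr)^{E},
\]
where the sum is over principal graphs. For $\ell\asymp n$, the dominant graph has two vertices, of genera $g-1$ and $1$.
\end{maintheorem}

The edge $q=0$ corresponds to Lefschetz value zero. There the singularities used in \cite{Cotti} disappear (see Appendix~C of that paper), but the constant $\vol_g$ still governs the answer.

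\begin{maintheorem}[Holomorphic forms]\label{thm:D}
Put $d=3g-3$. For $\varepsilon n\le p\le n+d$,
\[
h^{p,0}(X_n)\sim\vol_g\binom n{p-d}\Bigl(\frac pg\Bigr)^dg^{p-d}.
\]
Moreover, $\sum_p h^{p,0}(X_n)\sim\vol_g\,n^d(g+1)^{n-d}$.
\end{maintheorem}

\begin{unnumberedremark}[Related work and scope]
The change of variables between the chambers is due to S.\,Kannan, S.\,Serpente and C.\,H.\,Yun \cite{KSY}. We use the graph decomposition of \cite{Cotti}; a similar one appears in \cite{CK}. The reduction of vertex spaces to local systems goes back to E.\,Getzler \cite{Getzler}, and the series \eqref{eq:S} is the cuspidal part of the genus-one formulas of \cite{Kiem1,Cotti}. Choi and Kiem identified the role of one elliptic leaf for bounded odd levels, and used two leaves to produce classes of level $22$. At $\ell=0$ and near the middle degree, our formulas agree with the leading terms of their Theorem~B. The new point is the control of the vertex series in unbounded level, for vertices of every genus, and the resulting comparison of all graphs.

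We do not treat $g\le2$, where exact formulas are available \cite{Kiem1,Kiem2}, nor the all-light chamber in genus three. Near the edges of the diamond we obtain only Theorem~\ref{thm:D}. No estimate is uniform in $g$, and we prove nothing about the large-genus limit.
\end{unnumberedremark}

\medskip\noindent\textbf{1.5. Structure of the paper.}
Section~\ref{sec:series} recalls the generating series. Section~\ref{sec:vertex} estimates the contribution of each graph in a given level, using tensor powers of the Hodge bundle. Section~\ref{sec:extraction} extracts coefficients in the two chambers. Section~\ref{sec:comparison} compares the graphs and proves Theorems~\ref{thm:A}--\ref{thm:C}. Section~\ref{sec:forms} proves Theorem~\ref{thm:D}.

\medskip\noindent\textbf{Notation and conventions.}
The rational cohomology of a stack is identified with that of its coarse space. We write $\gr^{p,q}$ for $\gr_F^p\gr^W_{p+q}$, and $x!$ for Euler's Gamma function at $x+1$. Constants may depend on $g$ and $\varepsilon$. Estimates for functions of $(z,\lambda)$ are uniform on compact subsets of $\C^*\times\C$. Congruences are modulo $2$.

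\section{Generating series and stabilization graphs}\label{sec:series}

We recall the formal identities on which the argument rests, and record how to majorize their terms.

\subsection{The graph decomposition}
The measure $\mathsf H(Z)=E_c(Z;-x,-y)$ has Lefschetz value $\lambda=xy$. Writing $x=\xi$ and $y=\lambda/\xi$, we have $x^py^q=\xi^{p-q}\lambda^q$. The cohomology of $X_n$ and $Y_n$ is pure, so
\[
h^{p,q}(X_n)=n![t^n\xi^\ell\lambda^q]\,G,\qquad
h^{p,q}(Y_n)=n![z^n\xi^\ell\lambda^q]\,A,
\]
where $G=\sum\mathsf H(X_n)t^n/n!$ and $A=\sum\mathsf H(Y_n)z^n/n!$.

Let $\mathcal V_{h,d,k}$ parametrize smooth curves of genus $h$ with $d$ distinct heavy points and $k$ light points. The light points avoid the heavy ones but may coincide with each other. Put $V_{h,d}=\sum_k\mathsf H(\mathcal V_{h,d,k})z^k/k!$. A prime on $\Phi$ denotes $\partial_z$. We use the following results \cite[Theorem~A, Lemma~4.2, Propositions~4.4 and~7.1]{Cotti}.

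\begin{proposition}\label{prop:input}
Let $\Psi$ be the inverse of $\Phi$ in the variable $z$, and let
\[
P=\frac{e^z}{\Phi'}=\frac{\lambda-1}{\lambda-e^{(\lambda-1)z}}.
\]
\begin{enumerate}
\item One has $G=A\circ\Psi$ and $A=\sum_\Gamma A_\Gamma$, the sum being over the finitely many stabilization graphs.
\item If the vertex $v$ of $\Gamma$ has genus $h_v$ and valence $d_v$, then
\[
A_\Gamma=\frac{P^E}{|\Aut\Gamma|}\prod_vV_{h_v,d_v}+\sum_\tau c_\tau R_\tau P^{k_\tau}.
\]
The last sum is finite, with $c_\tau\in\Q$ and $0\le k_\tau\le E-1$. Each $R_\tau$ is the exponential generating series of the measures of a family of varieties, or of their quotients by a finite group. The $n$-th variety is a disjoint union, over certain allocations of $n$ labels, of products. Each product has one vertex space $\mathcal V_{h_v,d_v,k}$ for each vertex, and at most one torus $\mathbb G_m^{k-1}$, carrying $k\ge1$ labels, for each edge.
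\item For $\lambda>0$, one has $\Phi'(\sigma_\lambda)=0$, $\Phi''(\sigma_\lambda)=-\lambda e^{\sigma_\lambda}$ and $\rho_\lambda>0$.
\end{enumerate}
\end{proposition}

\subsection{Majorants}
For a variety $Z$, put $\widehat{\mathsf H}(Z)=\sum_{i,p,q}\dim\gr^{p,q}H_c^i(Z)\,x^py^q$. Define $\widehat V_{h,d}$ like $V_{h,d}$, with $\widehat{\mathsf H}$ in place of $\mathsf H$. Write $f\ll\widehat f$ if the coefficients of $f$ are bounded in modulus by those of $\widehat f$.

The polynomial $\widehat{\mathsf H}$ is multiplicative. It majorizes $\mathsf H(Z)$. It also majorizes the measure of any finite quotient of $Z$, because the cohomology of the quotient is the invariant part. Hence
\begin{equation}\label{eq:majorant}
\prod_vV_{h_v,d_v},\quad R_\tau\ \ll\ e^{E(1+\lambda)z}\prod_v\widehat V_{h_v,d_v}.
\end{equation}

\section{Vertex series in high level}\label{sec:vertex}

In this section we show that the part of level $\ell$ of a vertex series is dominated by canonical forms. Fix $h\ge1$, let $\mathcal M$ be as in Section~1.2, and write $\delta=\delta_h$. Let $K$ be the canonical bundle of the stack $\Mbar$. Put $\epsilon_h(a)=1$ for $h\ge3$, and $\epsilon_h(a)=1+(-1)^a$ for $h\le2$.

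\subsection{Tensor powers of the Hodge bundle}

\begin{lemma}\label{lem:tensor}
Let $\mathcal F$ be a fixed vector bundle on $\Mbar$. Then
\begin{align}
h^j\bigl(\mathcal F\otimes\EE^{\otimes b}\otimes(\EE^\vee)^{\otimes(a-b)}\bigr)&=O\bigl((1+a)^\delta h^a\bigr)&&(0\le b\le a),\label{eq:T1}\\
h^j(K\otimes\EE^{\otimes a})&=O\bigl(a^{\delta-1/2}h^a\bigr)&&(j\ge1),\label{eq:T2}\\
h^0(K\otimes\EE^{\otimes a})&=\bigl(\epsilon_h(a)\vol_h+O(a^{-1/2})\bigr)a^\delta h^{a-\delta}.\label{eq:T3}
\end{align}
\end{lemma}

\begin{proof}
Take a finite cover of $\Mbar$ by a projective variety \cite{Looijenga}, and resolve a rational section of the flag bundle of $\EE$. We obtain a smooth projective variety $Z$ and a generically finite surjection $\pi:Z\to\Mbar$ such that $\pi^*\EE$ has a filtration with line bundle quotients $L_1,\dots,L_h$. Since $\Mbar$ is smooth, the trace splits $\mathcal O\to R\pi_*\mathcal O_Z$. Thus pullback is injective on the cohomology of vector bundles.

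For $\mathbf a\in\mathbb Z^h$ put $L^{\mathbf a}=\bigotimes L_i^{a_i}$ and $|\mathbf a|=\sum|a_i|$. Write each $L_i$ as a difference of smooth very ample divisors and restrict to them. Induction on the dimension gives two facts:
\begin{itemize}
\item $h^j(\pi^*\mathcal F\otimes L^{\mathbf a})=O((1+|\mathbf a|)^\delta)$;
\item changing one exponent by one changes this number by $O((1+|\mathbf a|)^{\delta-1})$.
\end{itemize}
The pullback of the bundle in \eqref{eq:T1} is filtered by $h^a$ bundles $\pi^*\mathcal F\otimes L^{\mathbf a}$ with $|\mathbf a|\le a$. This proves \eqref{eq:T1}.

For \eqref{eq:T2}, the exponents $\mathbf a$ occur with multinomial multiplicities. The line bundle $L^{(1,\dots,1)}=\pi^*\det\EE$ is nef. Hence for $j\ge1$ and $k=\lfloor a/h\rfloor$ we have $h^j(\pi^*K\otimes L^{(k,\dots,k)})=O(a^{\delta-1})$, by \cite[Theorem~1.4.40]{Laz}. It follows that
\[
h^j(\pi^*K\otimes L^{\mathbf a})=O\Bigl(a^{\delta-1}\bigl(1+\textstyle\sum_i|a_i-k|\bigr)\Bigr).
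\]
The multinomial mean of $\sum|a_i-k|$ is $O(\sqrt a)$, and \eqref{eq:T2} follows.

Finally apply Riemann--Roch for stacks \cite{Toen} to $K\otimes\EE^{\otimes a}$. The identity sector contributes
\[
\binom a\delta h^{a-\delta}\int c_1(\EE)^\delta+O(a^{\delta-1}h^a).
\]
A sector of smaller dimension contributes $O(a^{\delta-1}h^a)$, because the trace of an automorphism on $\EE$ has modulus at most $h$. For $h\le2$ there is one more sector of full dimension, that of the generic involution. It acts trivially on $K$ and by $-1$ on $\EE$, so it contributes $(-1)^a$ times the identity sector. Together with \eqref{eq:T2}, this gives \eqref{eq:T3}.
\end{proof}

\subsection{Local systems}
Let $\VV$ be the local system on $\mathcal M$ given by $H^1$ of the fibres, and put
\[
b_a(p,q)=\sum_i\dim\gr^{p,q}H^i_c(\mathcal M,\VV^{\otimes a}).
\]

\begin{lemma}\label{lem:local}
One has $b_a(p,q)=0$ unless $0\le p,q\le a+\delta$. With $j=a+\delta-|p-q|$,
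\[
b_a(p,q)=O\bigl((1+a)^{\delta+j/2}h^a\bigr),
\]
uniformly in $a,p,q$. Moreover,
\[
\sum_i(-1)^{i-\delta}\dim\gr^{a+\delta,0}H_c^i(\mathcal M,\VV^{\otimes a})
=\bigl(\epsilon_h(a)\vol_h+O(a^{-1/2})\bigr)a^\delta h^{a-\delta}.
\]
\end{lemma}

\begin{proof}
The monodromy of $\VV$ along the boundary $D$ of $\Mbar$ is unipotent. The Hodge-graded pieces of its canonical extension are $\EE$ and $\EE^\vee$. Therefore $\gr_F^pH^*_c(\mathcal M,\VV^{\otimes a})$ is the hypercohomology of the graded logarithmic de Rham complex twisted by $\mathcal O(-D)$; see \cite[\S3]{Saito}. Its term in degree $k$, for $0\le k\le\delta$, is the sum of $\binom a{p-k}$ copies of
\[
\Omega^k(\log D)(-D)\otimes\EE^{\otimes(p-k)}\otimes(\EE^\vee)^{\otimes(a-p+k)}.
\]
The complex is zero unless $0\le p\le a+\delta$. Also $\binom a{p-k}\le(1+a)^{\min(p,\,a+\delta-p)}$. So \eqref{eq:T1} gives
\[
b_a(p,q)=O\bigl((1+a)^{\delta+\min(p,\,a+\delta-p)}h^a\bigr).
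\]
Since $b_a(p,q)=b_a(q,p)$, the same statements hold with $q$ in place of $p$. For $p\ge q$ the numbers $q$ and $a+\delta-p$ add up to $j$, so one of them is at most $j/2$. This proves the bound.

For $p=a+\delta$, the complex is $K\otimes\EE^{\otimes a}$ placed in degree $\delta$. The weights of $H_c^\delta$ are at most $a+\delta$, so all of $H^0(K\otimes\EE^{\otimes a})$ has type $(a+\delta,0)$. The other degrees are bounded by \eqref{eq:T2}, and \eqref{eq:T3} concludes the proof.
\end{proof}

\subsection{Vertices}
For a stable pair $(h,d)$ with $h\ge1$, put
\[
N=3h-3+d,\qquad w(h,d)=\delta_h+N.
\]
Put $w(0,d)=0$. The series $\widehat V_{0,d}$ is entire and has level zero, and $V_{0,3}=e^{(\lambda-2)z}$.

\begin{proposition}\label{prop:vertex}
Let $h\ge1$ and $w=w(h,d)$. The coefficients $[\xi^\ell]\widehat V_{h,d}$ are entire in $(z,\lambda)$. For $\ell\ge0$,
\[
[\xi^\ell]\widehat V_{h,d}=O\Bigl((1+\ell)^w\frac{(h|z|)^\ell}{\ell!}\Bigr),\qquad
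[\xi^{-\ell}]\widehat V_{h,d}=\lambda^\ell[\xi^\ell]\widehat V_{h,d}.
\]
As $\ell\to\infty$,
\[
[\xi^\ell]V_{h,d}=\ell^w\frac{(hz)^\ell}{\ell!}
\Bigl(\epsilon_h(\ell-\delta)\,\vol_h\,h^{-2\delta}z^{-N}e^{(1+\lambda-d)z}+O(\ell^{-1/2})\Bigr).
\]
For $h=1$, every nonzero level in $\widehat V_{1,d}$ is of the form $\pm k$ with $\beta_{k+1}\ne0$. The part of $V_{1,1}$ of nonzero level is $e^{\lambda z}\mathcal S$.
\end{proposition}

\begin{proof}
Let $d_0=0$ if $h\ge2$ and $d_0=1$ if $h=1$, so that $N=\delta+d-d_0$. The map $\mathcal V_{h,d,k}\to\mathcal M$ is an iterated fibration in punctured curves. The fibres have first $d_0,\dots,d-1$ punctures, and then $k$ times $d$ punctures.

For a family with $i$ punctures, the direct image with compact supports is an iterated extension of $\Q$, $\VV[-1]$, $\Q(-1)[-2]$ and $i$ copies of $\Q[-1]$. Hence
\begin{equation}\label{eq:vertexformula}
V_{h,d}=e^{(1+\lambda-d)z}\sum_{k\ge0}\frac{z^k}{k!}\sum_{i=0}^{d-d_0}\pi_i(\lambda)\,\mathsf H_{k+i},
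\end{equation}
where
\begin{gather*}
\sum_i\pi_iT^i=\prod_{j=d_0}^{d-1}(1+\lambda-j+T),\\
\mathsf H_a=\sum_{i,p,q}(-1)^{a+i+p+q}\dim\gr^{p,q}H_c^i(\mathcal M,\VV^{\otimes a})\,x^py^q .
\end{gather*}
The same extensions show that $\widehat V_{h,d}$ is majorized by \eqref{eq:vertexformula} with all minus signs replaced by plus signs.

Let $\ell>N$ and write $k=\ell-N+j$. By Lemma~\ref{lem:local}, level $\ell$ occurs in $\mathsf H_{k+i}$ only if $j\ge0$. In that case its coefficient is a polynomial in $\lambda$ of degree at most $j$, of modulus at most
\[
C^{j+1}\ell^\delta(1+k)^{j/2}h^k .
\]
Since $k!\ge(\ell-N)!\,(k/e)^j$, the terms with a given $j$ are bounded by
\[
\ell^\delta\frac{(h|z|)^{\ell-N}}{(\ell-N)!}\;C_1^{j+1}k^{-j/2}.
\]
As $k\ge\max(\ell-N,j)$, the sum of $C_1^{j+1}k^{-j/2}$ over $j\ge1$ is $O(\ell^{-1/2})$. The same estimate gives convergence for the finitely many remaining levels $\ell\ge0$. This proves the bound, and the relation for negative levels is Hodge symmetry.

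For $j=0$, only $i=d-d_0$ contributes, with $\pi_i=1$ and $k+i=\ell-\delta$. The last formula of Lemma~\ref{lem:local} evaluates this term. The asymptotic formula follows from $\ell!/(\ell-N)!=\ell^N(1+O(1/\ell))$.

Now let $h=1$. In $\VV^{\otimes(k-1+2i)}$, the summand $\operatorname{Sym}^{k-1}\VV(-i)$ has multiplicity
\[
\frac{k\,(k-1+2i)!}{i!\,(i+k)!}.
\]
By the Eichler--Shimura isomorphism, the non-Tate part of $H^*_c(\mathcal M_{1,1},\operatorname{Sym}^{k-1}\VV)$ lies in degree one. It consists of $\beta_{k+1}$ classes of each of the types $(k,0)$ and $(0,k)$. Substitution in \eqref{eq:vertexformula} proves the last two assertions.
\end{proof}

\subsection{Graphs}
Put $w_\Gamma=\sum_vw(h_v,d_v)$. By Proposition~\ref{prop:input}, we can write
\begin{equation}\label{eq:f}
[\xi^\ell]A_\Gamma=\frac{z^\ell}{\ell!}\sum_{k=0}^Ef_{\Gamma,k}\,P^k,
\qquad
\frac{z^\ell}{\ell!}f_{\Gamma,E}=\frac{[\xi^\ell]\prod_vV_{h_v,d_v}}{|\Aut\Gamma|}.
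\end{equation}
The functions $f_{\Gamma,k}$ depend on $\ell$, and $z^\ell f_{\Gamma,k}$ is entire. Call $\Gamma$ \emph{elementary} if all its vertices have genus at most one.

\begin{proposition}\label{prop:graph}
The following hold for $\ell\ge0$.
\begin{enumerate}
\item One has $f_{\Gamma,k}=O((1+\ell)^{w_\Gamma}m^\ell)$, with the convention $0^0=1$.
\item If $\Gamma$ is elementary, $m\ge1$ and $\ell\not\equiv m$, this bound holds with $m-1$ in place of $m$.
\item If $\Gamma$ is elementary and $m<m(\ell)$, then all $f_{\Gamma,k}$ vanish. If $\Gamma$ has type \textup{(I)} and $m=m(\ell)$, then $z^\ell f_{\Gamma,E}/\ell!=\Omega_\Gamma$.
\item Let $\Gamma$ be principal with $m\ge1$, and let $\ell\to\infty$. Then
\[
f_{\Gamma,E}=\ell!\,z^{-\ell}\Omega_\Gamma+o(\ell^{w_\Gamma}m^\ell).
\]
The amplitude is zero for type \textup{(I)} with $\ell\not\equiv m$, and for type \textup{(II)} with $h=2$ and $\ell\equiv g$. In all other cases $\ell!\,z^{-\ell}\Omega_\Gamma\asymp\ell^{w_\Gamma}m^\ell$ for $z,\lambda>0$.
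\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:majorant}, we must estimate a sum over levels $\ell_v$, attached to the vertices of positive genus, with $\sum\ell_v=\ell$. By Proposition~\ref{prop:vertex} and the multinomial theorem, the terms with all $\ell_v\ge0$ add up to
\[
O\bigl((1+\ell)^{w_\Gamma}(m|z|)^\ell/\ell!\bigr).
\]
Suppose that some vertices have negative levels, with total $-j$. These vertices contribute $O(C^j/j!)$. The others have total level $\ell+j$ and total genus at most $m-1$. Summing over $j$ gives the same bound with $m-1$ in place of $m$. This proves (1).

Nonzero levels of elliptic vertices are odd. So under the hypothesis of (2), some elliptic vertex has level zero in every term, and (2) follows. For (3), note that a term of level $\ell$ needs at least $m(\ell)$ elliptic vertices of nonzero level.

For (4), the terms with some $\ell_v\le0$ are $O(\ell^{w_\Gamma}(m-1)^\ell)$ after division by $z^\ell/\ell!$, so they are negligible. For type (I), the remaining terms also occur in $\Omega_\Gamma$, and the other terms of $\Omega_\Gamma$ are negligible for the same reason.

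For all three types, insert the asymptotic formula of Proposition~\ref{prop:vertex} in the remaining terms. We obtain an average for the multinomial law with probabilities $h_v/m$. Under this law $\ell_v/\ell\to h_v/m$ in probability. Hence
\[
\frac{|\Aut\Gamma|\,f_{\Gamma,E}}{\ell^{w_\Gamma}m^\ell}
=\Pi\;e^{(V(1+\lambda)-2E)z}\prod_{h_v>0}\frac{\vol_{h_v}(h_v/m)^{w(h_v,d_v)}}{h_v^{2\delta_{h_v}}z^{3h_v-3+d_v}}+o(1),
\]
where $\Pi$ is the multinomial mean of $\prod_{h_v\in\{1,2\}}(1-(-1)^{\ell_v})$. Here we used that $\delta_1$ and $\delta_2$ are odd.

For a set $S$ of vertices of positive genus, the mean of $(-1)^{\sum_S\ell_v}$ is $(1-2\sum_Sh_v/m)^\ell$. This tends to zero unless $S$ is empty or contains all of them. Therefore $\Pi=1+o(1)$ if some vertex has genus at least three. Otherwise $\Pi=1+(-1)^{\ell-L}+o(1)$, where $L$ is the number of vertices of positive genus.

For types (II) and (III), the resulting expression is the stated amplitude. For type (I) it gives the order of magnitude of the amplitude when $\ell\equiv m$. When $\ell\not\equiv m$, the amplitude vanishes by parity.
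\end{proof}

\section{Coefficient extraction}\label{sec:extraction}

We now extract coefficients from the terms of \eqref{eq:f}, uniformly in the level. Throughout this section \eqref{eq:range} holds. The letter $f$ denotes a holomorphic function on $\C^*\times\C$, which may depend on $n,p,q$. We assume that $z^\ell f$ is entire and that $f=O(1)$.

\subsection{The ordinary chamber}
By \eqref{eq:Phi}, the series $z/\Phi$ has nonnegative coefficients. Its support in the exponents of $(z,\lambda)$ contains $(0,0)$, $(2,1)$, $(3,1)$ and $(3,2)$, which generate $\mathbb Z^2$. The interior of the convex hull of the support is $\{(i,j):0<j<i\}$. The positive domain of convergence is the open set $\Phi>0$, and the series diverges at its boundary.

Consequently $\log(z/\Phi)$ is strictly convex in $(\log z,\log\lambda)$, and its gradient is a diffeomorphism onto that interior \cite[Theorem~9.2]{BN}. The point $(r,s)$ is the preimage of $(1-\ell/n,\,q/n)$. It stays in a compact set and satisfies
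\[
\frac{r\,\Phi'(r,s)}{\Phi(r,s)}=\frac\ell n .
\]
For $\ell=0$ it is the point $(\sigma_{s_0},s_0)$ of Theorem~\ref{thm:B}. Put
\begin{gather*}
\langle F\rangle=n![t^n\lambda^q]\,F(\Psi(t),\lambda),\\
M=n!\,r^\ell s^{-q}\Phi(r,s)^{-n},\qquad
\Delta=\frac n{\max(\ell,\sqrt n)}.
\end{gather*}

\begin{lemma}\label{lem:ordinary}
Fix $k\ge0$.
\begin{enumerate}
\item One has $\langle z^\ell fP^k\rangle=O(M\Delta^{k-1}/n)$.
\item If $\ell\to\infty$, then
\[
\langle z^\ell f\rangle=\frac{\ell M}{2\pi n^2\sqrt\Sigma}\bigl(f(r,s)+o(1)\bigr).
\]
\item Let $\ell\le n^{1/3}$, with the notation of Theorem~\ref{thm:B}. Then $M\sim n!\,\sigma^\ell\rho^{-n}s_0^{-q}$ and $\Sigma\sim2\sigma^2\nu/a^2$. For $k\ge1$,
\[
\langle z^\ell fP^k\rangle=
\frac{n!\,\sigma^\ell\rho^{-n}s_0^{-q}}{n\sqrt{2\pi\nu n}}\,
\frac{f(\sigma,s_0)+o(1)}{(k/2-1)!}\Bigl(\frac{\sqrt n}{s_0a}\Bigr)^k .
\]
\end{enumerate}
\end{lemma}

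\begin{proof}
Let $(z_0,\lambda_0)$ range over a compact subset of the positive domain $\Phi>0$. Consider the torus $z=z_0e^{i\theta_1}$, $\lambda=\lambda_0e^{i\theta_2}$, with $|\theta_i|\le\pi$. Positivity of the coefficients and the description of the support give
\begin{equation}\label{eq:gauss}
|\Phi(z,\lambda)|^{-1}\le\Phi(z_0,\lambda_0)^{-1}e^{-c|\theta|^2},
\end{equation}
with $c>0$. Lagrange inversion has the two forms
\begin{equation}\label{eq:lagrange}
[t^n]F(\Psi)=\frac1{2\pi in}\oint\frac{F'\,dz}{\Phi^{n}}
=\frac1{2\pi i}\oint\frac{F\,\Phi'\,dz}{\Phi^{n+1}} .
\end{equation}

For $k=0$, use the first form on the torus through $(r,s)$. We have $zF'=z^\ell(\ell f+zf')$, and $f'=O(1)$ by Cauchy's estimate. The phase is stationary at $\theta=0$, and its Hessian has determinant $\Sigma$. Laplace's method, justified by \eqref{eq:gauss}, gives (2). It also gives the bound $O((1+\ell)M/n^2)$, which is (1) for $k=0$.

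For $k\ge1$, use the second form. Take the torus through the point $(r',s')$ obtained by replacing $\ell$ with $\max(\ell,\sqrt n)$ in the definition of $(r,s)$. This point is within $O(n^{-1/2})$ of the minimum point, so $n!\,r'^\ell s'^{-q}\Phi(r',s')^{-n}\asymp M$. Since $1-\Phi'$ has nonnegative coefficients, on the whole polydisc we have
\[
|\Phi'|\ge\Phi'(r',s')\asymp1/\Delta .
\]
Thus no pole is crossed in moving the contour, and $P^k\Phi'=O(\Delta^{k-1})$ on the torus. Integrating \eqref{eq:gauss} proves (1).

Now let $\ell\le n^{1/3}$. The point $(r,s)$ is within $O(\ell/n)$ of $(\sigma,s_0)$, so
\[
M=n!\,\sigma^\ell\rho^{-n}s_0^{-q}e^{O(\ell^2/n)}.
\]
By Proposition~\ref{prop:input}(3), near that point
\[
\Phi=\rho_\lambda\bigl(1-a_\lambda^{-2}(\sigma_\lambda-z)^2+O((\sigma_\lambda-z)^3)\bigr),
\qquad
P=\frac1{\lambda(\sigma_\lambda-z)}+O(1).
\]
In the coordinates $(\log(z/\sigma_\lambda),\log\lambda)$, the Hessian of the phase is diagonal, with entries $2\sigma^2/a^2$ and $\nu$. This gives the equivalent for $\Sigma$, and shows that $\nu>0$.

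For the last formula, rescale $\theta$ by $\sqrt n$ in the integral used for (1). The bounds just proved allow dominated convergence along any subsequence on which $q/n$ converges. Put
\[
\lambda=s_0e^{\omega/\sqrt n},\qquad z=\sigma_\lambda-\frac{a_\lambda\zeta}{\sqrt{2n}} .
\]
In the limit, $\omega$ runs over a vertical line, and $\zeta$ over a vertical line in the right half-plane. For bounded $\omega$ and $\zeta$,
\begin{gather*}
z^\ell\Phi^{-n}\lambda^{-q}\sim\sigma^\ell\rho^{-n}s_0^{-q}e^{(\zeta^2+\nu\omega^2)/2},\\
P\sim\frac{\sqrt{2n}}{s_0a\zeta},\qquad
\frac{\Phi'dz}{\Phi}\sim-\frac{\zeta\,d\zeta}n .
\end{gather*}
The minus sign is cancelled by the reversal of orientation in $\zeta$. The integral factors into
\[
\frac1{2\pi i}\int e^{\nu\omega^2/2}\frac{d\omega}{\sqrt n}=\frac1{\sqrt{2\pi\nu n}},
\qquad
\frac1{2\pi i}\int\zeta^{1-k}e^{\zeta^2/2}d\zeta=\frac{2^{-k/2}}{(k/2-1)!}.
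\]
The second identity is Hankel's formula in the variable $\zeta^2/2$. This proves (3).
\end{proof}

\subsection{The all-light chamber}
Since $1/\sigma_\lambda=\int_0^1\lambda^\tau d\tau$, the point $s_1$ of Theorem~\ref{thm:C} exists and is unique. It stays in a compact subset of $(0,\infty)$, and $\nu'>0$.

\begin{lemma}\label{lem:light}
With the notation of Theorem~\ref{thm:C}, for $k\ge1$,
\[
[z^n\lambda^q]\,z^\ell fP^k=
\frac{\sigma^{-n'}s_1^{-q}}{n'\sqrt{2\pi\nu'n'}}\,
\frac{f(\sigma,s_1)+o(1)}{(k-1)!}\Bigl(\frac{n'}{s_1\sigma}\Bigr)^k .
\]
For $k=0$, the coefficient is $O(e^{-cn}\sigma^{-n'}s_1^{-q})$ for some $c>0$.
\end{lemma}

\begin{proof}
The reciprocals of the poles of $P$ are the nonzero numbers $\int_0^1e^{\tau L}d\tau$, where $L$ runs over the logarithms of $\lambda$. On the circle $|\lambda|=s_1$, such a number has modulus less than $1/\sigma$ unless $L$ is real.

So for $\lambda$ outside a small arc around $s_1$, we can move the $z$-contour to $|z|=(1+\eta)\sigma$ for some $\eta>0$. Since $n'\ge2\varepsilon n$, this part is exponentially small. For $k=0$ the same move is possible for all $\lambda$.

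On the small arc, only the pole $\sigma_\lambda$ is crossed. It contributes
\[
\bigl(f(\sigma_\lambda,\lambda)+O(1/n)\bigr)\frac{n'^{\,k-1}\sigma_\lambda^{-n'}}{(k-1)!\,(\lambda\sigma_\lambda)^k}.
\]
The function $\sigma_\lambda^{-n'}\lambda^{-q}$ has a nondegenerate saddle at $s_1$, and Laplace's method gives the formula.
\end{proof}

\section{Comparison of the graphs}\label{sec:comparison}

It remains to show that the principal graphs outweigh all others. It suffices to argue along sequences of triples $(n,p,q)$, and we may pass to subsequences. In particular, we may assume that $\ell$ is constant or tends to infinity, and that its parity is constant.

\subsection{The weight of a graph}
In the ordinary chamber, put $\mathcal U=M/(n\Delta\,\ell!)$. In the all-light chamber, put $\Delta=n$ and $\mathcal U=n!\,\sigma^{-n'}s_1^{-q}n^{-3/2}/\ell!$. Define
\[
W_\Gamma=(1+\ell)^{w_\Gamma}m^\ell\Delta^E .
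\]
Proposition~\ref{prop:graph} and Lemmas~\ref{lem:ordinary} and~\ref{lem:light} give the following statements.
\begin{enumerate}
\item[(a)] The graph $\Gamma$ contributes $O(\mathcal UW_\Gamma)$ to $h^{p,q}$. Its terms with $k<E$ in \eqref{eq:f} contribute $O(\mathcal UW_\Gamma/\Delta)$. If $\Gamma$ is elementary and $\ell\not\equiv m$, then $m$ may be replaced by $m-1$.
\item[(b)] Let $\ell\to\infty$, in the setting of Theorem~\ref{thm:B} or~\ref{thm:C}. A principal graph $\Gamma\ne\bullet$ with $m\ge1$ contributes its term in that theorem, up to $o(\mathcal UW_\Gamma)$. That term is either zero or of exact order $\mathcal UW_\Gamma$.
\item[(c)] Let $\ell\to\infty$. In the ordinary chamber, the contribution of $\bullet$ is equivalent to the right side of Theorem~\ref{thm:A}. It has exact order $\mathcal UW_\bullet\,\ell\Delta/n$. For $\ell\le n^{1/3}$ it is also equivalent to the first term of Theorem~\ref{thm:B}. In the all-light chamber it is $O(e^{-cn}\mathcal UW_\bullet)$.
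\end{enumerate}

Two counts organize the comparison. The first is
\[
3g-3-E=\sum_v(3h_v-3+d_v).
\]
Each summand is at least $h_v$, with equality only for $(h_v,d_v)=(0,3)$ or $(1,1)$. It is at least $h_v+2$ when $h_v\ge2$. Therefore
\begin{equation}\label{eq:edges}
\begin{aligned}
E&\le3g-3-m,&&\text{with equality only for type (I)},\\
E&\le3g-5-m,&&\text{if $\Gamma$ is not elementary}.
\end{aligned}
\end{equation}

The second count uses the \emph{defect} $\df\Gamma=\sum_v\df(v)$, where
\[
\df(v)=\begin{cases}2d_v-6,&h_v=0,\\ d_v-1,&h_v=1,\\ d_v,&h_v\ge2.\end{cases}
\]
Since $\sum_v(6h_v-6+3d_v)=6g-6$, we have $w_\Gamma=6g-6-2E-\df\Gamma$. Hence, if $m=g$ (so that $\Gamma$ is a tree) and $\ell\ge1$,
\begin{equation}\label{eq:weight}
\frac{W_\Gamma}{W_\bullet}\asymp\frac{y^E}{\ell^{\df\Gamma}},\qquad y=\frac\Delta{\ell^2}.
\end{equation}
Among trees with $m=g$ and $E\ge1$, defect zero means type (I). A non-elementary such tree has defect one exactly when it has type (II). In the ordinary chamber with $\ell\le\sqrt n$, the factor $\ell\Delta/n$ in (c) equals $1/(y\ell)$.

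\subsection{Proof of Theorem~\ref{thm:A}}
Let $\ell\ge n^{1/3}$. Graphs with $m<g$ are negligible, because $(m/g)^\ell$ decays faster than any power of $n$.

Let $\Gamma\ne\bullet$ have $m=g$. We have $y\le n^{-1/6}$. By \eqref{eq:weight}, the ratio $W_\Gamma/W_\bullet$ is $O(y^{2g-3})=O(y^3)$ if the defect is zero, and $O(y/\ell)$ otherwise.

If $\ell\ge\sqrt n$, then $\ell\Delta/n=1$ and both bounds tend to zero. If $\ell\le\sqrt n$, divide them by $\ell\Delta/n=\ell/\sqrt n$. We obtain $n^2/\ell^7$ and $n/\ell^4$, which again tend to zero. The theorem follows from (a) and (c).\qed

\subsection{Proof of Theorems~\ref{thm:B} and~\ref{thm:C}}
Here $\Delta$ is $\sqrt n$ or $n$. Call a quantity \emph{negligible} if it is $o$ of the right side of the theorem. That right side is a sum of nonnegative terms, so it is enough to compare with any one of them.

\smallskip\noindent\emph{Constant level.}
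Consider a graph with $E\ge3g-3-m(\ell)$. Since $m(\ell)\le3$, it is elementary: a vertex of genus at least two has $3h_v-3+d_v\ge4$. By Proposition~\ref{prop:graph}(3), it contributes nothing unless $m\ge m(\ell)$. In that case \eqref{eq:edges} shows that it has type (I) with $m=m(\ell)$.

For these graphs, Proposition~\ref{prop:graph}(3) and the extraction lemmas give the stated terms, which are positive. Every other contribution, and every other nonzero term of the formula, has a smaller power of $\Delta$. This settles the case of constant level.

From now on $\ell\to\infty$. Graphs with $m=0$ contribute nothing. We show that every other graph is either negligible, or principal with nonzero amplitude. By (b) and (c), this proves the theorems.

\smallskip\noindent\emph{Graphs whose bound in \textup{(a)} has base less than $g$.}
These are the graphs with $m<g$, and the elementary graphs with $m=g$ and $\ell\not\equiv g$.

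Choose $K$ large. If $\ell\ge K\log n$, they are all negligible. In the ordinary chamber, compare with $\bullet$. In the all-light chamber, compare with the graph of type (II) with $h=g-1$, whose amplitude is nonzero because $g\ge4$.

If $\ell\le K\log n$, every power of $\ell$ is $o(\Delta)$. So a graph is negligible as soon as some graph of type (I) and nonzero amplitude has more edges and at least the same base. Graphs of type (I) exist for each $0\le m\le g$. We apply \eqref{eq:edges} in three cases.
\begin{itemize}
\item If $\Gamma$ is elementary and $\ell\equiv m$, then $\Gamma$ either has type (I), or has fewer edges than type (I) with $m$ leaves.
\item If $\Gamma$ is elementary and $\ell\not\equiv m$, its base is $m-1$. It contributes nothing if $m=1$. Otherwise it has fewer edges than type (I) with $m-1$ leaves.
\item If $\Gamma$ is not elementary, then $2\le m\le g-1$. It has fewer edges than type (I) with $m$ leaves, and than type (I) with $m+1$ leaves. One of these two has nonzero amplitude.
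\end{itemize}

\smallskip\noindent\emph{The remaining graphs.}
Let $\Gamma\ne\bullet$ have $m=g$, and assume $\ell\equiv g$ if $\Gamma$ is elementary. If the defect is zero, then $\Gamma$ is principal with nonzero amplitude. So assume $\df\Gamma\ge1$, and use \eqref{eq:weight}. After passing to a subsequence, either $y\to0$ or $y$ is bounded below.

Suppose $y\to0$. In the ordinary chamber, $W_\Gamma/W_\bullet=O(y/\ell)=o(1/(y\ell))$, so $\Gamma$ is negligible by (c). In the all-light chamber, the only tree with $E=1$ and defect one is that of type (II) with $h=g-1$. Its relative weight is $y/\ell$, and every other $\Gamma$ under consideration has relative weight $o(y/\ell)$.

Suppose $y$ is bounded below and $\ell\equiv g$. Since $E\le2g-3$, the relative weight is $o(y^{2g-3})$. So $\Gamma$ is negligible in comparison with type (I) with $g$ leaves.

Finally, suppose $y$ is bounded below and $\ell\not\equiv g$. Then $\Gamma$ is not elementary, so $E\le2g-5$. If its defect is one, it has type (II) and nonzero amplitude. Otherwise its relative weight is $o(y^{2g-5}/\ell)$, and it is negligible in comparison with type (II) with $h=2$.

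In the all-light chamber, $\bullet$ is negligible by (c). Both formulas are now proved. For the last assertion of Theorem~\ref{thm:C}, note that $y\asymp1/n$ when $\ell\asymp n$. The relative weight $y/\ell\asymp n^{-2}$ of the graph with $h=g-1$ is then of larger order than that of every other principal graph $\Gamma\ne\bullet$.\qed

\subsection{Proof of Corollary~\ref{cor:phases}}
Part (1) was proved above. Part (2) follows from
\[
\log W_\Gamma=(c\log m+E/2+o(1))\log n
\]
and from (c).

If $\ell/\log n\to\infty$, only graphs with $m=g$ matter. For $\ell\le n^{1/3}$, put $y=\sqrt n/\ell^2$. The relative sizes of the principal terms are
\[
y^{2g-3}\quad\text{for (I)},\qquad
y^{2(g-h)-1}/\ell\quad\text{for (II)},\qquad
y^{-1}/\ell\quad\text{for (III)}.
\]
If $\ell\equiv g$, the terms of type (II) are negligible. The ratio of the other two is $y^{2g-2}\ell=n^{g-1}/\ell^{4g-5}$, which gives (3).

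If $\ell\not\equiv g$, the term of type (I) vanishes. The others form a geometric progression with ratio $y^2=n/\ell^4$, which gives (4). The range $\ell\ge n^{1/3}$ is covered by Theorem~\ref{thm:A}.\qed

\section{Holomorphic forms}\label{sec:forms}

On the edge $q=0$ no graph expansion is needed, and we can apply Lemma~\ref{lem:tensor} directly.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $\pi:\Mbar_{g,1}\to\Mbar_g$ and $\varphi:\Mbar_{g,n}\to\Mbar_g$ be the forgetful maps. Stabilization contracts only trees of rational curves. So the derived direct image of $\mathcal O$ under $\Mbar_{g,k+1}\to\Mbar_{g,k}$ is the pullback of $R\pi_*\mathcal O$. By the projection formula,
\[
R\varphi_*\mathcal O=(R\pi_*\mathcal O)^{\otimes n}.
\]
The cohomology sheaves of $R\pi_*\mathcal O$ are $\mathcal O$ and $\EE^\vee$. Hence $R^a\varphi_*\mathcal O$ is a sum of $\binom na$ copies of $(\EE^\vee)^{\otimes a}$.

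By Serre duality, the Leray spectral sequence for $H^*(\Mbar_{g,n},\mathcal O)$ has
\[
\dim E_2^{j,a}=\binom na\,h^{d-j}(\Mbar_g,K\otimes\EE^{\otimes a}),\qquad0\le j\le d.
\]
By \eqref{eq:T3}, the term $E_2^{d,p-d}$ has the asserted size.

The other terms of total degree $p$, and the sources of the differentials into $E^{d,p-d}$, have $j<d$ and $p-d<a\le p$. Since $p\ge\varepsilon n$, we have $\binom na=O\bigl(\binom n{p-d}\bigr)$ for these $a$. By \eqref{eq:T2}, all these terms are smaller by a factor $O(n^{-1/2})$. No differential leaves $E^{d,p-d}$. As $h^{p,0}=h^p(\mathcal O)$, the first formula follows.

For the total, take $\varepsilon<g/(g+1)$. By \eqref{eq:T1}, the degrees $p\le\varepsilon n$ contribute
\[
O\Bigl(n^d\sum_{a\le\varepsilon n}\binom nag^a\Bigr),
\]
which is exponentially smaller than $(g+1)^n$. The weights $\binom nag^a$ have total $(g+1)^n$ and concentrate at $a/n=g/(g+1)$. Summing the first formula therefore gives $\vol_g\,(n/(g+1))^d(g+1)^n$, as claimed.
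\end{proof}

\end{document}
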